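\documentclass[12pt,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbf{R}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Sec}{\mathcal{S}}
\newcommand{\E}{\mathcal{E}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[Counting magnetic bound states]{Counting the bound states of the magnetic Laplacian on convex sectors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The Neumann Laplacian with constant magnetic field on a convex sector is known to have at least one bound state. We prove that it has exactly one for every opening in $[\pi/3,\pi)$. For every convex opening, we show that the ground state is simple and that the bound states are finite in number, and we find the asymptotics of this number as the opening tends to zero. We also show that, whatever the field $B$, a regular $n$-gon has at most $n$ eigenvalues below the de Gennes energy $\Theta_0B$.
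\end{abstract}

\maketitle

\section{Introduction}

Let $\alpha\in(0,\pi)$ and $\Sec_\alpha=\{\mathbf x\in\R^2:|x_2|<x_1\tan(\alpha/2)\}$. This article is about the self-adjoint operator $\mathscr L_\alpha$ in $L^2(\Sec_\alpha)$ with quadratic form
\[Q_\alpha(u)=\int_{\Sec_\alpha}|(-i\nabla+\A)u|^2\dd\mathbf x\,,\qquad u\in H^1_\A(\Sec_\alpha)\,,\qquad \A=(-x_2,0)\,.\]
It is the model for the onset of superconductivity at a corner, see \cite{FH10}. Its essential spectrum starts at the de Gennes constant $\Theta_0\approx0.59$, see \cite{B05}. We write $\lambda_1(\alpha)\leq\lambda_2(\alpha)\leq\dots\leq\Theta_0$ for its min-max values and
\[N(\alpha)=\#\{n\geq1:\lambda_n(\alpha)<\Theta_0\}\]
for the number of its bound states. In a polygon submitted to a strong field, each bound state of each corner produces one eigenvalue below the energy of the smooth part of the boundary \cite{BD06,KK}.

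The inequality $N(\alpha)\geq1$ was obtained in several steps: for the right angle in \cite{J01,P02}, for acute angles in \cite{B05}, for a range of obtuse angles in \cite{ELP}, and for almost flat corners by Bonnaillie-No\"el, Fournais, Kachmar and Raymond \cite{BFKR}. Finally, Kachmar and Sundqvist \cite[Theorem 1.1]{KS} proved that
\begin{equation}\label{eq.KS}
\lambda_1(\alpha)<\Theta_0\qquad\text{for all }\alpha\in(0,\pi)\,.
\end{equation}
These proofs use trial states, which cannot bound $N(\alpha)$ from above. The computations discussed in \cite{BD06,BDMV} suggest that an obtuse corner has a single bound state. Estimating the number of bound states is left as an open problem in \cite{BFKR}, and Kachmar and Khochman \cite[Section 3.1]{KK} ask whether it is finite. The theorems below address these questions.

\begin{theorem}[Wide corners]\label{thm.one}
Let $\alpha_*=\arccos\frac{11}{21}\approx58.4^\circ$. Then
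\[N(\alpha)=1\qquad\text{for all }\alpha\in[\alpha_*,\pi)\,.\]
This covers all right and obtuse angles, and the angles of all regular polygons.
\end{theorem}

The Perron--Frobenius argument is not available in a magnetic field, and the ground state of a disc is indeed degenerate for some fields. This never happens in a convex sector.

\begin{theorem}[Ground state]\label{thm.simple}
For all $\alpha\in(0,\pi)$, the eigenvalue $\lambda_1(\alpha)$ is simple. It is a real analytic function of $\alpha$.
\end{theorem}

For $d>0$ and $\xi\in\R$, let $\mu(d,\xi)$ be the lowest eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $(-d,d)$, with Neumann conditions at both ends.

\begin{theorem}[Finiteness and sharp corners]\label{thm.weyl}
For all $\alpha\in(0,\pi)$, the number $N(\alpha)$ is finite. Moreover,
\[\lim_{\alpha\to0}\alpha N(\alpha)=\frac1\pi\,\mathrm{Area}\,\big\{(d,\xi)\in\R_+\times\R:\mu(d,\xi)<\Theta_0\big\}\,,\]
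and this area is positive and finite.
\end{theorem}

The proof of Theorem \ref{thm.one} involves no localization error. For this reason it also gives information on bounded domains at every field strength.

\begin{theorem}[Polygons]\label{thm.polygon}
Let $\Pi$ be a convex polygon with $n$ vertices. Assume that its sides are all tangent to an inscribed circle and that its angles are at least $\alpha_*$, as is the case when $\Pi$ is regular. Then, for all $B>0$, the Neumann realization of $(-i\nabla+B\A)^2$ on $\Pi$ has at most $n$ eigenvalues in $[0,\Theta_0B)$, counted with multiplicity. It has exactly $n$ when $B$ is large enough.
\end{theorem}

The strategy is as follows. On each half of the sector, we factor out the de Gennes state and integrate the current term by parts. This step is borrowed from the work of Correggi and Rougerie on surface superconductivity \cite{CR}, and the half-sector coordinates are those of \cite{KS}. It turns $Q_\alpha-\Theta_0$ into a non-negative gradient energy minus an explicit weight carried by the bisector. Our main estimate is a Poincar\'e inequality for the trace on the bisector, with a constant smaller than $1$. It leaves one complex constant uncontrolled, that is, two real directions. The phase mismatch between the two sides of the corner rules out one of them.

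\begin{remark}
We do not claim that $\alpha_*$ is the exact angle at which a second bound state appears. It is chosen small enough for Theorem \ref{thm.simple} to follow by scaling. The numerical input consists of the certified value of $\Theta_0$ from \cite{B12} and of the evaluation of an explicit power series, and of its derivative, at four points.
\end{remark}

\subsection*{Organization of the article}
Section \ref{sec.2} studies some weights built from the de Gennes ground state. Theorems \ref{thm.one}, \ref{thm.simple} and \ref{thm.polygon} are proved in Section \ref{sec.3}, and Theorem \ref{thm.weyl} in Section \ref{sec.4}. The numerical values are justified in Appendix \ref{sec.app}.

\section{The de\,Gennes operator and the weight $W$}\label{sec.2}

The constant $\Theta_0$ is the minimum over $\xi\in\R$ of the lowest Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $\R_+$. It is attained at $\xi_0=\sqrt{\Theta_0}$, see \cite{FH10}, and it is proved in \cite{B12} that
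\begin{equation}\label{eq.Theta}
|\Theta_0-0.590106125|\leq10^{-9}\,.
\end{equation}
Let $f>0$ be the associated eigenfunction, normalized by $f(0)=1$. It lies in the Schwartz class. Throughout the article we write $z=t-\xi_0$, so that $f''=(z^2-\Theta_0)f$. We set
\begin{gather*}
\rho=f^2\,,\qquad \Lambda=-f'/f\,,\qquad c=\Lambda'=\Theta_0-z^2+\Lambda^2\,,\\
H=\rho c\,,\qquad W=\rho(\Lambda-zc)\,,\qquad m=\rho(1-c^2)\,.
\end{gather*}
The functions $\Lambda$, $c$, $H$ and $W$ vanish at $t=0$. From $\rho'=-2\Lambda\rho$ and $c'=2\Lambda c-2z$, we find
\begin{equation}\label{eq.der}
H'=-2z\rho\,,\qquad W'=2\rho(\Theta_0-c)\,,\qquad W''=4\rho(z-\Theta_0\Lambda)\,.
\end{equation}

\begin{lemma}\label{lem.mono}
The function $c$ increases strictly from $0$ to $1$, and $W>0$ on $\R_+$. On the half-line where $z>0$ and $c>\Theta_0$, the functions
\[\gamma=-\frac{W'}{W}=\frac{2(c-\Theta_0)}{\Lambda-zc}\qquad\text{and}\qquad\omega=\frac{W^2}{m|W'|}=\frac{(\Lambda-zc)^2}{2(1-c^2)(c-\Theta_0)}\]
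are respectively non-decreasing and non-increasing.
\end{lemma}

\begin{proof}
Let $\nu=(1-\Theta_0)/2$ and $Z(z)=\int_0^\infty y^{\nu-1}e^{-y^2/4-yz}\dd y$. An integration by parts gives $Z''-2zZ'=2\nu Z$, so $f$ is a multiple of $e^{-z^2/2}Z(z)$. Hence $T=\Lambda-z$ and $r=1-c=-T'$ are the mean and the variance of $y$ under the probability density proportional to $y^{\nu-1}e^{-y^2/4-yz}$. They are positive. The second moment $T^2+r$ is decreasing, because its derivative is minus the covariance of $y$ and $y^2$. The substitution $y\mapsto y/z$ shows that $zT\to\nu$ and $z^2r\to\nu$ at infinity. In particular, $\zeta=r/T^2$ tends to $1/\nu$.

We have $r=2\nu-2zT-T^2$ and $r'=2\Lambda r-2T$. Therefore
\[r'=T\big(\zeta(2\nu+T^2-r)-2\big)\,,\qquad T\zeta'=\zeta(2\nu+T^2+r)-2=:D\,.\]
Wherever $D<0$, both factors of $\zeta(2\nu+T^2+r)$ decrease, and so does $D$. Since $D\to0$ at infinity, $D$ is never negative. Thus $\zeta$ is non-decreasing and $1<1/\Theta_0=\zeta(0)\leq\zeta\leq1/\nu$. This gives $T^2<r$ and then $r'<0$, which is the claim on $c$. By \eqref{eq.der}, $W$ first increases and then decreases. It vanishes at $0$ and at infinity, so it is positive.

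Next, $\Lambda-zc=T+zr$ has derivative $zr'$, which is negative for $z>0$. This proves the claim on $\gamma$. Finally, $2(T+zr)=T\big(2-r+\zeta(2\nu-r)\big)$, whence
\[\omega=\frac{(1+\beta)^2}{8\beta}\,,\qquad\beta=\zeta\,\frac{2\nu-r}{2-r}\,.\]
Where $c>\Theta_0$, the function $\beta$ is positive and increases to $1$. Hence $\omega$ decreases.
\end{proof}

The next lemma will control the phase mismatch on the bisector.

\begin{lemma}\label{lem.moments}
For all $d\in(0,+\infty]$,
\[\frac45\int_0^d\Big(z^2-\frac25\Theta_0\Big)^2W\dd t\leq0.13\int_0^dW\dd t\,.\]
\end{lemma}

\begin{proof}
Let $M_k=\int_0^\infty z^k\rho\,\dd t$. We have $\rho'''=4(z^2-\Theta_0)\rho'+4z\rho$, with $\rho(0)=1$ and $\rho'(0)=\rho''(0)=0$. Integrating this equation against $z^k$, for $k$ even, gives
\[4(k+1)M_{k+1}=4k\Theta_0M_{k-1}+k(k-1)\big((k-2)M_{k-3}+\Theta_0^{k/2-1}\big)\,,\]
where terms with a vanishing coefficient are omitted. Thus
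\[M_1=0\,,\qquad M_3=\tfrac16\,,\qquad M_5=\tfrac{11}{15}\Theta_0\,,\qquad M_7=\tfrac57+\tfrac{17}{10}\Theta_0^2\,.\]
Since $W=-\rho'/2-zH$ and $H'=-2z\rho$, we also have, for $k$ even,
\[\int_0^\infty z^kW\dd t=\frac12\Theta_0^{k/2}+\frac k2M_{k-1}-\frac{2}{k+2}M_{k+3}\,.\]
For $k=0,2,4$, this equals $\frac13$, $\frac{2}{15}\Theta_0$ and $\frac2{21}-\frac1{15}\Theta_0^2$. Consequently,
\[\int_0^\infty\Big(z^2-\frac25\Theta_0\Big)^2W\dd t=\Big(\frac27-\frac9{25}\Theta_0^2\Big)\int_0^\infty W\dd t\leq0.161\int_0^\infty W\dd t\,,\]
which settles the case $d=+\infty$. The function $g=\frac45(z^2-\frac25\Theta_0)^2-0.13$ is negative when $z^2\leq\Theta_0$ and increasing when $z\geq\xi_0$. Hence $d\mapsto\int_0^dgW\dd t$ first decreases from $0$, and then increases to a negative limit.
\end{proof}

We now fix
\[\ell=\frac{15}{16}\,,\qquad p(t)=\max\Big(1-\frac t\ell,0\Big)\,,\qquad q(t)=\begin{cases}1/4&\text{if }t\leq\ell\,,\\ m(t)&\text{if }t>\ell\,,\end{cases}\]
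and we let
\[P(t)=\int_0^tp(\tau)\dd\tau\,,\qquad R(t)=\frac1{P(t)^2}\int_0^t\frac{P(\tau)^2}{q(\tau)}\dd\tau\,.\]
The following values are correct within $10^{-4}$, see Appendix \ref{sec.app}.
\begin{equation}\label{eq.table}
\begin{array}{c|cccc}
t&\rho&\Lambda&c&W\\\hline
3/5&0.9137&0.2104&0.6061&0.2854\\
15/16&0.7350&0.4430&0.7577&0.2313\\
13/10&0.4804&0.7357&0.8485&0.1366\\
7/4&0.2077&1.1326&0.9089&0.0499
\end{array}
\end{equation}

\begin{lemma}\label{lem.weights}
The following estimates hold.
\begin{enumerate}[\rm(a)]
\item On $\R_+$, we have $p\leq\rho$, $q\leq\rho$ and $(\rho-p)(\rho-q)\geq H^2$.
\item On $(0,\ell]$, we have $W\leq0.29$ and $R\leq2$.
\item On $[\ell,+\infty)$, we have $WR\leq0.57$ and $W(t)\leq0.44\,e^{-2.65(t-\ell)}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) For $t>\ell$, we have $(\rho-p)(\rho-q)=\rho^2c^2=H^2$. On $[0,\ell]$, the convexity of $\Lambda$ and \eqref{eq.table} give $0\leq\Lambda\leq t/2$, so that
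\[\rho''=2\rho(\Lambda^2+t^2-2\xi_0t)\leq0\,.\]
Thus $\rho-p$ and $\rho-q$ are concave on $[0,\ell]$. They are non-negative at the endpoints, hence on the whole interval, and their geometric mean $S$ is concave. By concavity, $\rho(1/4)\geq0.96$. With \eqref{eq.table}, we obtain
\[S(0)=0\,,\qquad S(1/4)>0.4\,,\qquad S(3/5)>0.6\,,\qquad S(\ell)>0.596\,.\]
On the other hand, $\rho\leq1$ and \eqref{eq.der} give $H\leq2\xi_0t-t^2$ on $[0,\xi_0]$, and $H\leq H(\xi_0)\leq\Theta_0$ everywhere. So $H$ is bounded by $1.54\,t$ on $[0,\frac14]$, by $0.25+0.54\,t$ on $[\frac14,\frac35]$, and by $\Theta_0$ on $[\frac35,\ell]$. Each of these affine functions is at most $S$ at the ends of its interval. Therefore $0\leq H\leq S$.

(b) We have $c(\frac12)\leq\xi_0-\frac14+\Lambda(\frac35)^2<\Theta_0<c(\frac35)$. The maximum of $W$ is thus attained in $[\frac12,\frac35]$, where $W$ is concave by \eqref{eq.der}. Since $|W'(\frac35)|\leq0.03$, this maximum is at most $0.2855+0.003<0.29$. For $t\leq\ell$ and $\tau\in[0,1]$,
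\[\frac{P(\tau t)}{P(t)}=\tau\,\frac{2\ell-\tau t}{2\ell-t}\leq\tau(2-\tau)\,.\]
Hence $R(t)\leq4t\int_0^1\tau^2(2-\tau)^2\dd\tau=\frac{32}{15}t\leq2$.

(c) Lemma \ref{lem.mono} applies on $[\ell,+\infty)$, and \eqref{eq.table} yields
\[\omega(\ell)<0.7\,,\qquad\omega(13/10)<0.57\,,\qquad2.65<\gamma(7/4)<2.66\,.\]
On this half-line $P$ is constant, so that $R'=1/m=\omega\,(1/W)'$. On $[\ell,\frac{13}{10}]$, it follows that
\[R\leq2+0.7\Big(\frac1W-\frac1{W(\ell)}\Big)\leq\frac{0.7}W-1\,,\qquad WR\leq0.7-W(13/10)<0.57\,.\]
Beyond $\frac{13}{10}$, the function $R-0.57/W$ is non-increasing, so it stays negative. Finally, $\log W$ is concave on $[\ell,+\infty)$ and lies below its tangent at $\frac74$. Since $W(\frac74)\leq0.05$ and $0.05\,e^{2.66\cdot13/16}<0.44$, the last bound follows.
\end{proof}

\section{Wide sectors}\label{sec.3}

From now on $\theta=\cot(\alpha/2)$. The condition $\alpha\geq\alpha_*$ is equivalent to $\theta^2\leq16/5$. The \emph{index} of a quadratic form is the supremum of the dimensions of the subspaces on which it is negative definite. For an open set $\Omega$, we let
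\[\E_\Omega(u)=\int_\Omega\big(|(-i\nabla+\A)u|^2-\Theta_0|u|^2\big)\dd\mathbf x\,.\]
By the min-max principle, $N(\alpha)$ is the index of $\E_{\Sec_\alpha}$ on any form core. In this section, $u$ is therefore smooth up to the boundary and has bounded support.

\subsection{Geometric framework}
On the lower half of the sector, we use the direct orthonormal coordinates $(s,t)$ given by
\[\mathbf x=s\big(\cos\tfrac\alpha2,-\sin\tfrac\alpha2\big)+t\big(\sin\tfrac\alpha2,\cos\tfrac\alpha2\big)\,.\]
Then $t$ is the distance to $\partial\Sec_\alpha$, and the bisector is parametrized by $(s,t)=(\theta\sigma,\sigma)$, $\sigma>0$. For $d\in(0,+\infty]$, let
\[T_d=\{(s,t):0<t<s/\theta<d\}\,.\]
Gluing $T_d$ to its mirror image along the bisector gives a kite $K_d$, with $K_\infty=\Sec_\alpha$. When $d$ is finite, we call $\Gamma_-$ the side $\{s=\theta d\}$ of $T_d$, and $\Gamma_+$ its mirror image. On both segments, $t\in(0,d)$ denotes the distance to $\partial\Sec_\alpha$. We define
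\[I_\pm(u)=\int_{\Gamma_\pm}c(t)\,\Re\big(\overline u\,\nabla t\cdot(-i\nabla+\A)u\big)\dd t\,,\qquad\tilde\E_d=\E_{K_d}+I_--I_+\,,\]
with $I_\pm=0$ when $d=+\infty$. These forms are gauge invariant. Our goal is the following statement.

\begin{proposition}\label{prop.index}
If $\theta^2\leq16/5$, then the index of $\tilde\E_d$ is at most $1$ for all $d\in(0,+\infty]$.
\end{proposition}

It will be deduced from Lemmas \ref{lem.moments}, \ref{lem.identity} and \ref{lem.poincare}.

\subsection{Factoring out the de Gennes state}
Consider the conjugation $Ju(x_1,x_2)=\overline{u(x_1,-x_2)}$. It preserves $\E_{K_d}$, and $I_\pm(Ju)=-I_\mp(u)$. Hence it preserves $\tilde\E_d$. We say that $u$ is \emph{symmetric} when $Ju=u$. A $J$-invariant Hermitian form is the complexification of its restriction to the symmetric functions. Its index is therefore the index, over $\R$, of this restriction.

Let $u$ be symmetric, and let $\phi$ be a real function such that $\A+\nabla\phi=-t\nabla s$. We define $F$ on $T_d$ by
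\begin{equation}\label{eq.F}
u=e^{i\phi+i\xi_0s}f(t)F(s,t)\,.
\end{equation}
On the bisector, $u$ is real and $\A$ vanishes, so that $\phi=-\theta t^2/2$ there, up to a constant. With a suitable choice of this constant,
\begin{equation}\label{eq.real}
F(\theta t,t)=e^{i\varphi(t)}G(t)\,,\qquad G\text{ real}\,,\qquad\varphi=\frac\theta2\Big(z^2-\frac25\Theta_0\Big)\,.
\end{equation}
We introduce the energy of the fiber $\{s=\theta\sigma\}$,
\[E(\sigma)=\int_0^\sigma\Big(\rho|\nabla F|^2+2H\Im(\overline{\partial_sF}\,\partial_tF)\Big)(\theta\sigma,t)\,\dd t\,.\]

\begin{lemma}\label{lem.identity}
For all $\theta>0$, all $d\in(0,+\infty]$ and all symmetric $u$,
\[\tilde\E_d(u)=2\theta\int_0^d\big(E(\sigma)-W(\sigma)|F(\theta\sigma,\sigma)|^2\big)\dd\sigma\,.\]
\end{lemma}

\begin{proof}
By symmetry, $\tilde\E_d(u)=2\big(\E_{T_d}(u)+I_-(u)\big)$. The equation of $f$ and \eqref{eq.der} show that the integrand of $\E_{T_d}(u)$ is
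\[\rho|(-i\partial_s-z)F|^2+|\partial_t(fF)|^2-\Theta_0\rho|F|^2=\rho|\nabla F|^2+H'\Im(\overline F\partial_sF)-\partial_t(\rho\Lambda|F|^2)\,.\]
The last term contributes $-\theta\int_0^d\rho\Lambda G^2\dd t$. For the middle one, we apply Stokes' formula to the one-form $\eta=H\Im(\overline F\dd F)$, for which
\[\dd\eta=\big(2H\Im(\overline{\partial_sF}\,\partial_tF)-H'\Im(\overline F\partial_sF)\big)\dd s\wedge\dd t\,.\]
The form $\eta$ vanishes on $\{t=0\}$, and its integral over $\Gamma_-$, oriented by increasing $t$, is $I_-(u)$. On the bisector, \eqref{eq.real} gives $\eta=\theta zHG^2\dd t$. Hence
\[\int_{T_d}H'\Im(\overline F\partial_sF)=\int_{T_d}2H\Im(\overline{\partial_sF}\,\partial_tF)-I_-(u)+\theta\int_0^dzHG^2\dd t\,.\]
It remains to recall that $\rho\Lambda-zH=W$ and $\dd s=\theta\,\dd\sigma$.
\end{proof}

\subsection{A Poincar\'e inequality on the bisector}
To a smooth function $F$, we associate the fiber averages
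\[U(\sigma)=\frac1{P(\sigma)}\int_0^\sigma p(t)F(\theta\sigma,t)\dd t\,,\qquad X(\sigma)=\frac\theta{P(\sigma)}\int_0^\sigma p(t)\partial_sF(\theta\sigma,t)\dd t\,,\]
and the deviation
\[Y(\sigma)=F(\theta\sigma,\sigma)-U(\sigma)=\frac1{P(\sigma)}\int_0^\sigma P(t)\partial_tF(\theta\sigma,t)\dd t\,.\]
Differentiating $PU$, we get
\begin{equation}\label{eq.U}
U'=X+\frac pPY\,.
\end{equation}
By Lemma \ref{lem.weights}(a), the integrand of $E$ is at least $p|\partial_sF|^2+q|\partial_tF|^2$. The Cauchy--Schwarz inequality then gives, for all $\theta>0$,
\begin{equation}\label{eq.fiber}
E\geq\frac{P}{\theta^2}|X|^2+\frac{|Y|^2}{R}\,.
\end{equation}

\begin{lemma}\label{lem.poincare}
Let $\theta^2\leq16/5$, $d\in(0,+\infty]$ and $d_0=\min(d,\ell)$. Then
\[\int_0^dW(\sigma)|F(\theta\sigma,\sigma)-U(d_0)|^2\dd\sigma\leq0.87\int_0^dE(\sigma)\dd\sigma\,.\]
\end{lemma}

\begin{proof}
By monotone convergence, we may take $d$ finite. Subtracting a constant from $F$ does not change $E$, $X$ or $Y$, so we may also assume that $U(d_0)=0$. We treat $(0,d_0)$ and $(d_0,d)$ separately.

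On $(0,d_0)$, we have $(P/p)'=1+P/(\ell p^2)$. With \eqref{eq.U}, this gives the identity
\[|U+Y|^2=|Y|^2+\ell P|X|^2-\frac P\ell\Big|\frac Up+\ell X\Big|^2+\Big(\frac Pp|U|^2\Big)'\,.\]
The function $P|U|^2/p$ tends to $0$ at both endpoints, since $U$ is bounded and $U(\sigma)=\mathcal O(d_0-\sigma)$. As $R\leq2$ and $\ell\theta^2\leq3$, we deduce from \eqref{eq.fiber} that
\[\int_0^{d_0}|U+Y|^2\dd\sigma\leq3\int_0^{d_0}E\,\dd\sigma\,.\]
Since $W\leq0.29$, this is the desired bound on $(0,d_0)$.

Assume now that $d>\ell$. On $(\ell,d)$, we have $P=\ell/2$ and $X=U'$, so \eqref{eq.fiber} implies
\begin{equation}\label{eq.outer}
E\geq\frac{75}{512}|U'|^2+\frac{|Y|^2}R\,.
\end{equation}
By convexity and Lemma \ref{lem.weights}(c),
\begin{equation}\label{eq.split}
W|U+Y|^2\leq\frac{87}{30}W|U|^2+\frac{87}{57}W|Y|^2\leq0.87\Big(\frac{W|U|^2}{0.3}+\frac{|Y|^2}R\Big)\,.
\end{equation}
Let $h(\sigma)=J_0\big(2.4\,e^{-2.65(\sigma-\ell)/2}\big)$. The first zero of the Bessel function $J_0$ is larger than $2.4$, so $h$ is positive and increasing on $[\ell,d]$. It solves $-h''=Vh$, where $V=(1.2\cdot2.65)^2e^{-2.65(\sigma-\ell)}$. As $U(\ell)=0$,
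\[\int_\ell^d\big(|U'|^2-V|U|^2\big)\dd\sigma=\int_\ell^d\Big|U'-\frac{h'}hU\Big|^2\dd\sigma+\frac{h'(d)}{h(d)}|U(d)|^2\geq0\,.\]
Since $(1.2\cdot2.65)^2>10.1$, Lemma \ref{lem.weights}(c) gives
\[\int_\ell^d\frac{W|U|^2}{0.3}\dd\sigma\leq\frac{0.44}{3.03}\int_\ell^d|U'|^2\dd\sigma\,,\qquad\text{and}\qquad\frac{0.44}{3.03}<0.146<\frac{75}{512}\,.\]
Together with \eqref{eq.outer} and \eqref{eq.split}, this is the desired bound on $(\ell,d)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.index}]
The map $u\mapsto\Re U(d_0)$ is a real linear form on the symmetric functions. It suffices to show that $\tilde\E_d\geq0$ on its kernel. Assume then that $U(d_0)=iy$ with $y\in\R$. By \eqref{eq.real},
\[|F(\theta\sigma,\sigma)-iy|^2=G^2-2yG\sin\varphi+y^2\,.\]
In what follows, all integrals are over $(0,d)$. Since $\sin^2\varphi\leq\varphi^2$ and $\theta^2/4\leq4/5$, Lemma \ref{lem.moments} gives $\int W\sin^2\varphi\leq0.13\int W$. We use Lemma \ref{lem.poincare}, minimize over $y$, and apply the Cauchy--Schwarz inequality:
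\[0.87\int E\geq\int WG^2-\frac{\big(\int WG\sin\varphi\big)^2}{\int W}\geq(1-0.13)\int WG^2\,.\]
Thus $\int E\geq\int WG^2$, and Lemma \ref{lem.identity} shows that $\tilde\E_d(u)\geq0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm.one}}
Proposition \ref{prop.index} with $d=+\infty$ gives $N(\alpha)\leq1$. The reverse inequality is \eqref{eq.KS}.

\subsection{Proof of Theorem \ref{thm.simple}}
We use the rescaling of \cite{B05}. In polar coordinates $(r,\vartheta)$, the potential $\A$ is gauge equivalent to $-r\vartheta\,\dd r$. After the change of variables $r=\tau/\sqrt\alpha$, $\vartheta=\alpha\eta$, the form $\alpha^{-1}Q_\alpha$ becomes
\begin{equation}\label{eq.polar}
\int_0^\infty\!\int_{-1/2}^{1/2}\Big(|(-i\partial_\tau-\tau\eta)v|^2+\frac{|\partial_\eta v|^2}{\alpha^2\tau^2}\Big)\tau\,\dd\eta\,\dd\tau
\end{equation}
in $L^2(\tau\,\dd\tau\,\dd\eta)$, with a domain independent of $\alpha$. Hence $\lambda_n(\alpha)/\alpha$ is non-increasing for each $n$. The test function $v=e^{-\tau^2/(4\sqrt3)}$ gives $\lambda_1(\alpha)\leq\alpha/\sqrt3$.

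For $\alpha\geq\alpha_*$, simplicity is contained in Theorem \ref{thm.one}, which also gives $\lambda_2(\alpha_*)=\Theta_0$. Since $\alpha_*<1.02$, we have, for $\alpha<\alpha_*$,
\[\frac{\lambda_2(\alpha)}\alpha\geq\frac{\Theta_0}{\alpha_*}>0.578>\frac1{\sqrt3}\geq\frac{\lambda_1(\alpha)}\alpha\,.\]
So $\lambda_1(\alpha)$ is a simple isolated eigenvalue for all $\alpha\in(0,\pi)$. It is analytic because the forms \eqref{eq.polar} define an analytic family of type (B) in the sense of Kato.

\subsection{Proof of Theorem \ref{thm.polygon}}
After a dilation, we may assume that $B=1$. Let $d$ be the radius of the inscribed circle. The $n$ radii ending at the points of tangency cut $\Pi$ into $n$ kites. Up to a direct isometry and a change of gauge, each of them is a kite $K_d$ with opening at least $\alpha_*$. Each radius is the side $\Gamma_-$ of one kite and the side $\Gamma_+$ of the next one, so the terms $I_\pm$ cancel in pairs. Therefore $\E_\Pi$ is the sum of the $n$ corresponding forms $\tilde\E_d$. By Proposition \ref{prop.index}, its index is at most $n$.

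Conversely, \eqref{eq.KS} provides, for each angle of $\Pi$, a function with bounded support on which $\E_{\Sec_\alpha}$ is negative. When $B$ is large, these $n$ functions fit at the vertices of the dilated polygon with disjoint supports. The index is then at least $n$.

\section{Sharp sectors}\label{sec.4}

We now prove Theorem \ref{thm.weyl}. For $0\leq a<b\leq+\infty$, let
\[\Sec^{a,b}=\{\mathbf x\in\Sec_\alpha:a\theta<x_1<b\theta\}\]
be the part of the sector where the half-width lies between $a$ and $b$. We denote by $N^{\rm N}(a,b)$ the index of $\E_{\Sec^{a,b}}$, and by $N^{\rm D}(a,b)$ its index on the functions vanishing on the vertical sides. For $0<a<b<+\infty$, Dirichlet--Neumann bracketing gives
\begin{equation}\label{eq.bracket}
N^{\rm D}(a,b)\leq N(\alpha)\leq N^{\rm N}(0,a)+N^{\rm N}(a,b)+N^{\rm N}(b,\infty)\,.
\end{equation}
The delicate term is the last one, since we count up to the threshold of the essential spectrum.

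\begin{lemma}\label{lem.tail}
If $b\cos(\alpha/2)\geq1$, then $N^{\rm N}(b,\infty)$ is finite. Moreover, for each $b\geq2$, there exists $C_b$ such that, for all $\theta\geq1$,
\[N^{\rm N}(b,\infty)\leq C_b+4\theta e^{-b/2}\,.\]
\end{lemma}

\begin{proof}
Let $\mathcal Z=\Sec_\alpha\cap\{b\theta<x_1<b\theta+1\}$. We take two fixed smooth functions $\chi_1,\chi_2$ of $x_1-b\theta$ such that $\chi_1^2+\chi_2^2=1$, with $\chi_2=0$ for $x_1\leq b\theta$ and $\chi_1=0$ for $x_1\geq b\theta+1$. The IMS formula gives, with an absolute constant $C$,
\[\E_{\Sec^{b,\infty}}(u)\geq\E'(\chi_1u)+\E'(\chi_2u)\,,\qquad\E'(v)=\E_{\Sec^{b,\infty}}(v)-C\|v\|^2_{L^2(\mathcal Z)}\,.\]
The first term is a form on the bounded trapezoid $\mathcal Z$, and it has finite index.

For the second term, we regard $\E'$ as a form on the functions $v$ on $\Sec_\alpha$ that vanish for $x_1\leq b\theta$. It is $J$-invariant, so we may take $v$ symmetric and define $F$ by \eqref{eq.F}. By Lemma \ref{lem.identity},
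\begin{equation}\label{eq.tail}
\frac12\E'(v)=\theta\int_0^\infty\big(E-W|U+Y|^2\big)\dd\sigma-C\int_{\mathcal Z\cap T_\infty}\rho|F|^2\,.
\end{equation}
The function $F$ vanishes for $s<s_0=b\theta\cos(\alpha/2)$, and $\mathcal Z\cap T_\infty$ lies in $\{s<s_1\}$, where $s_1=s_0+\operatorname{diam}\mathcal Z$. We split \eqref{eq.tail} at $s=s_1$.

On the bounded trapezoid $\mathcal Z'=T_\infty\cap\{s_0<s<s_1\}$, the integrand of $E$ is at least $(\rho-H)|\nabla F|^2$, and $\rho-H>0$ by Lemma \ref{lem.mono}. The negative terms are controlled by the $L^2$ norms of $F$ and of its trace. By compactness, this part has finite index. When $b$ is fixed and $\theta\geq1$, the trapezoids $\mathcal Z$ and $\mathcal Z'$ are uniformly bi-Lipschitz images of a square, on which $x_2$ and $t$ are uniformly bounded. The two indices found so far are then bounded independently of $\theta$.

There remains the region $\sigma>\sigma_1=s_1/\theta$, where $\sigma_1\geq b\cos(\alpha/2)>\ell$. We use \eqref{eq.fiber}, Lemma \ref{lem.weights}(c) and the inequality $|U+Y|^2\leq3|U|^2+|Y|^2/0.57$ to get
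\[E-W|U+Y|^2\geq\frac\ell{2\theta^2}|U'|^2-3W|U|^2\geq\frac\ell{2\theta^2}\big(|U'|^2-25\theta^2e^{-2\sigma}|U|^2\big)\,.\]
The equation $-h''=25\theta^2e^{-2\sigma}h$ has the bounded solution $J_0(5\theta e^{-\sigma})$, which has at most $1+2\theta e^{-\sigma_1}$ zeros in $[\sigma_1,+\infty)$. By Sturm's oscillation theorem, the associated Neumann problem has at most $2+2\theta e^{-\sigma_1}$ negative eigenvalues. Since $U$ is complex valued, the real index of this part is at most twice this number. Finally, $\sigma_1\geq b/2$ when $\theta\geq1$.
\end{proof}

For $d>0$ and $\lambda<1$, we let
\[\mathsf n(d,\lambda)=\frac1{2\pi}\big|\{\xi\in\R:\mu(d,\xi)<\lambda\}\big|\,.\]
The function $\mu$ is continuous, analytic in $\xi$, and tends to $+\infty$ with $|\xi|$, locally uniformly in $d$. Its level sets in $\xi$ are thus finite, and $\mathsf n$ is continuous by dominated convergence.

\begin{lemma}\label{lem.bulk}
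For $0<a<b<+\infty$, both $\theta^{-1}N^{\rm D}(a,b)$ and $\theta^{-1}N^{\rm N}(a,b)$ converge to $\int_a^b\mathsf n(\tau,\Theta_0)\dd\tau$ as $\theta\to+\infty$.
\end{lemma}

\begin{proof}
The second Neumann eigenvalue of $-\partial_t^2+(t-\xi)^2$ on $(-d,d)$ is at least $1$. Indeed, the eigenfunction has a zero $t_0$, and $|t-\xi|\geq|t-t_0|$ on one of the two nodal intervals. On that interval, we apply Hardy's inequality and $\frac14(t-t_0)^{-2}+(t-t_0)^2\geq1$.

Consider now $(-i\nabla+\A)^2$ on $(0,L)\times(-d,d)$, with Neumann conditions on the horizontal sides. Let $n^{\rm D}_L(\lambda)\leq n^{\rm per}_L(\lambda)\leq n^{\rm N}_L(\lambda)$ count its eigenvalues below $\lambda<1$, with Dirichlet, periodic and Neumann conditions on the vertical sides. By Fourier series, $n_L^{\rm per}(\lambda)/L\to\mathsf n(d,\lambda)$ as $L\to+\infty$. Given $\varepsilon>0$, we separate the two ends of the rectangle by an IMS partition with error at most $\varepsilon$. This yields $n_L^{\rm N}(\lambda)\leq n_L^{\rm D}(\lambda+\varepsilon)+C_{d,\varepsilon}$ for large $L$. Since $\mathsf n$ is continuous, $n_L^{\rm D}(\lambda)/L$ and $n_L^{\rm N}(\lambda)/L$ also converge to $\mathsf n(d,\lambda)$.

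We divide $[a,b]$ into intervals $[d_j,d_j+\delta]$. The map $y_1=x_1$, $y_2=d_j\theta x_2/x_1$ sends $\Sec^{d_j,d_j+\delta}$ onto a rectangle of length $\delta\theta$ and half-width $d_j$. Its Jacobian is $1+\mathcal O(\delta)$, and
\[\partial_{x_1}=\partial_{y_1}+\mathcal O(\theta^{-1})\partial_{y_2}\,,\qquad\partial_{x_2}=(1+\mathcal O(\delta))\partial_{y_2}\,,\qquad x_2=y_2+\mathcal O(\delta)\,,\]
with constants depending only on $a$ and $b$. Hence the magnetic Rayleigh quotients $\mathcal R$ on the trapezoid and $\mathcal R_0$ on the rectangle satisfy $|\mathcal R-\mathcal R_0|\leq C(\delta+\theta^{-1})(1+\mathcal R_0)$. By bracketing and the min-max principle, we obtain, for small $\delta$,
\begin{align*}
\sum_j\delta\,\mathsf n(d_j,\Theta_0-C'\delta)&\leq\liminf_{\theta\to+\infty}\frac{N^{\rm D}(a,b)}\theta\\
&\leq\limsup_{\theta\to+\infty}\frac{N^{\rm N}(a,b)}\theta\leq\sum_j\delta\,\mathsf n(d_j,\Theta_0+C'\delta)\,.
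\end{align*}
We conclude by letting $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.weyl}]
Bounded polygons have a finite index, so \eqref{eq.bracket} and Lemma \ref{lem.tail} show that $N(\alpha)$ is finite.

Let $a\leq1/4$. Vertical lines cut $\Sec^{0,a}$ into at most $2a\theta+1$ convex pieces of diameter less than $1$. If $u$ has mean zero on such a piece, the Payne--Weinberger inequality \cite{PW} gives $\|\nabla u\|\geq\pi\|u\|$ there, and hence $\|(-i\nabla+\A)u\|\geq(\pi-a)\|u\|$. Therefore $N^{\rm N}(0,a)\leq2a\theta+1$. With \eqref{eq.bracket} and Lemmas \ref{lem.tail} and \ref{lem.bulk}, we get, for $b\geq2$,
\begin{align*}
\int_a^b\mathsf n(\tau,\Theta_0)\dd\tau&\leq\liminf_{\alpha\to0}\frac{N(\alpha)}\theta\\
&\leq\limsup_{\alpha\to0}\frac{N(\alpha)}\theta\leq2a+\int_a^b\mathsf n(\tau,\Theta_0)\dd\tau+4e^{-b/2}\,.
\end{align*}
The upper limit is thus finite, and the first inequality shows that $\mathsf n(\cdot,\Theta_0)$ is integrable on $\R_+$. Its integral is positive, because $\mu(d,0)\leq d^2/3$. We let $a\to0$ and $b\to+\infty$, and use $\alpha\theta\to2$.
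\end{proof}

\begin{remark}
Lemma \ref{lem.tail} and Neumann bracketing also show that there are finitely many eigenvalues below $\Theta_0$ on every Lipschitz domain that coincides with a sector $\Sec_\alpha$ outside a compact set. This includes the slightly curved half-planes with positive total curvature studied in \cite{BFKR}.
\end{remark}

\appendix
\section{Four values of the de\,Gennes state}\label{sec.app}

Since $\xi_0^2=\Theta_0$, we have $f''=(t^2-2\xi_0t)f$. Thus $f(t)=\sum_{n\geq0}a_nt^n$, where
\[a_0=1\,,\qquad a_{-1}=a_1=a_2=0\,,\qquad a_n=\frac{a_{n-4}-2\xi_0a_{n-3}}{n(n-1)}\quad(n\geq3)\,.\]
The function $g=e^{t^2/2+\xi_0t}$ solves $g''=(t^2+2\xi_0t+\xi_0^2+1)g$. As a power series in the two variables $(t,\xi_0)$, it therefore majorizes $f$ coefficient by coefficient. This has two consequences for $0\leq t\leq7/4$.

First, $|a_n|\leq g(4)4^{-n}\leq10^5\,4^{-n}$, so the terms with $n\geq40$ contribute less than $10^{-7}$ to $f$ and to $f'$. Second, the derivatives of $f$ and $f'$ with respect to $\xi_0$ are bounded by $tg$ and $(tg)'$, hence by $100$. By \eqref{eq.Theta}, replacing $\xi_0$ by $0.76818365$ then changes $f$ and $f'$ by less than $10^{-6}$.

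The values of $f$ and $f'$ at the four points are thus given, within $2\cdot10^{-6}$, by finite sums of rational numbers. To five decimals, they are
\[\begin{array}{c|cccc}
t&3/5&15/16&13/10&7/4\\\hline
f&0.95587&0.85731&0.69309&0.45569\\
-f'&0.20110&0.37975&0.50989&0.51611
\end{array}\]
Inserting these sums in the definitions of $\rho$, $\Lambda$, $c$ and $W$ gives \eqref{eq.table}.

\end{document}
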